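# Rotation Domains of Surface Automorphisms: Curves of Fixed Points

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $f$ be an automorphism of a compact Kähler surface $\mathcal X$, and suppose that $f$ has positive entropy. This means that the spectral radius $d_f$ of $f^*$ on $H^2(\mathcal X)$ exceeds one. An invariant component $U$ of the Fatou set is a *rotation domain* if every limit of the iterates is an automorphism of $U$. The limits then form a compact abelian Lie group, whose dimension is the *rank* of $U$.

Rotation domains around isolated fixed points were found by McMullen [M1, M2] and by Bedford and Kim [BK1]. Cao [Ca] has recently found Herman rings on projective K3 surfaces. Our subject is the kind of domain discovered by Bedford and Kim in [BK2]. For an explicit sequence of rational surface automorphisms, they obtained a rank 1 domain containing a line of fixed points and several other curves, and they conjugated the whole domain to a linear model. Iwasaki [Iw] later found rank 1 domains on K3 surfaces which contain ADE configurations of curves. In these examples the multipliers are algebraic numbers tied to the entropy.

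We show here that every Brjuno rotation number occurs, together with a prescribed configuration of curves. We also show that every rotation domain which meets a curve of fixed points is globally linearizable.

Let $C$ be an irreducible curve of fixed points. The eigenvalues of $Df$ along $C$ are $1$ and a constant $\lambda=\det Df$, the *multiplier* of $C$. We call $\lambda$ a *Brjuno multiplier* if $\lambda=e^{2\pi i\vartheta}$, where $\vartheta$ is irrational and the denominators of its convergents satisfy $\sum q_j^{-1}\log q_{j+1}<\infty$.

A *star* consists of a smooth curve $C$, its center, with $C^2=-b$, and of $n\ge0$ disjoint arms. The $i$th arm is a chain of smooth rational curves with self-intersections $-b_{i,1},-b_{i,2},\ldots\le-2$. Its first curve meets $C$ transversally at a point $P_i$. We record the arm by the number
$$r_i=\cfrac{1}{b_{i,1}-\cfrac{1}{b_{i,2}-\cdots}}\in(0,1),$$
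and we require that $b>\sum r_i$, which says that the star is negative definite.

**Theorem A.** *Let $\lambda$ be any Brjuno multiplier, and let $D$ be any star with rational center such that*
$$b\ge n,\qquad\text{or}\qquad b=n-1\ \text{ and for each $i$ there is $j\ne i$ with } r_i+r_j<1. \tag{$*$}$$
*Then there is a rational surface $\mathcal X\supset D$ with an automorphism $f$ of positive entropy such that:*

1. *the center of $D$ is a curve of fixed points with multiplier $\lambda$;*
2. *$D$ is a whole connected component of the union of the periodic curves;*
3. *$D$ is contained in a rotation domain of rank 1.*

When $b\ge n$, the arms and the points $P_i$ are arbitrary. If $b\ge2$, then $D$ contains no $(-1)$-curve, so by property 2 it does not come from blowing up a simpler example.

A *linear model* $(L,\mathcal L)$ consists of the canonical resolution $\mathcal L$ of a normal, weighted homogeneous affine surface, and the map $L$ by which $\lambda\in\mathbf C^*$ acts on it. The exceptional curve of $\mathcal L$ is a star.

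**Theorem B.** *Let $f$ be any positive entropy automorphism of a compact Kähler surface. Let $C$ be a curve of fixed points with $|\lambda|=1$, and let $D\supset C$ be its connected component in the union of the periodic curves. Suppose that $C$ meets the Fatou set, as it does whenever $\lambda$ is a Brjuno multiplier.*

*Then $\lambda$ is not a root of unity, and all of $D$ lies in a rotation domain $U$ of rank 1. After some invariant curves of $D$ other than $C$ are blown down, $D$ is a star with center $C$, and there is a biholomorphic conjugacy $\Phi$ from $(f,U)$ to $(L,\Omega)$, where $\Omega$ is a domain in a linear model $\mathcal L$. The domain $\Omega$ is relatively compact and pseudoconvex, and $\zeta\cdot\Omega\subset\Omega$ for $0<|\zeta|\le1$.*

In particular, $U-D$ is a union of punctured Siegel disks, one for each point of $C$, and it contains no periodic point. The next theorem limits the stars which can appear.

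**Theorem C.** *In the situation of Theorem B, the curve $C$ is rational and $b\ge n-2$. If $kb-\sum\lceil kr_i\rceil\le-2$ for some $k\ge1$, then $\mathcal X$ is rational and $\lambda^k$ is a Galois conjugate of $d_f$.*

It follows that the range of $(b,n)$ in Theorem A is optimal.

**Corollary D.** *Fix $b\ge1$ and $n\ge0$. All stars of type $(b,n)$ with rational center occur, with all Brjuno multipliers, if and only if $b\ge n$ or $n\le2$.*

In [BK2] the curves $\Sigma_0,\mathcal F^1_s,\mathcal F^2_s$ form a star with $b=n-1$ and $r_i=(m+1)/(2m+1)$. The proof of [BK2, Theorem 5.2] leaves undecided whether $\mathcal F^2_s\subset U$, and Theorem B shows that this always holds. Theorem C, with $k=2$, shows that this star forces the multiplier to be algebraic.

We leave two questions open. The first is whether the Brjuno condition is necessary, as it is for polynomials in one variable [Y, DLZ]. We prove only a weaker necessary condition (Proposition 5.4). The second is which stars with $b=n-1$ or $b=n-2$ occur when $(*)$ fails.

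In §1 we collect facts about linear models and periodic curves. The automorphisms are constructed in §2. In §3 we linearize near $D$. In §4 we extend the conjugacy to $U$ and obtain Theorems A and B. Theorem C and Corollary D are proved in §5.

## §1. Linear models and periodic curves

**Linear models.** The facts in this paragraph and the next are from [OW, P, De]. Let $V\subset\mathbf C^N$ be a normal affine surface, invariant under an effective action $\zeta\cdot z=(\zeta^{w_1}z_1,\dots,\zeta^{w_N}z_N)$ with all $w_i\ge1$. We allow $V$ to be smooth. The weighted blowup of the origin has only cyclic quotient singularities. Resolving them minimally gives the *canonical resolution* $\mathcal L\to V$. The action lifts to $\mathcal L$, and the exceptional curve is a star. Its center $C=(V-0)/\mathbf C^*$ is fixed pointwise, and a function of weight $k$ vanishes to order $k$ along $C$.

Every star with rational center comes from a unique $\mathcal L$. Choose a point $P_0\in C$ and set $E=\sum e_PP:=bP_0-\sum r_iP_i$. There are graded isomorphisms
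$$\mathbf C[V]=\bigoplus_{k\ge0}H^0(C,\lfloor kE\rfloor)\,t^k,\qquad H^1(\mathcal L,\mathcal O)=\bigoplus_{k\ge0}H^1(C,\lfloor kE\rfloor)\,t^k. \tag{1.1}$$
Here $\deg\lfloor kE\rfloor=kb-\sum\lceil kr_i\rceil$, and $E$ may be changed by a principal divisor. A function $\phi t^k\in\mathbf C[V]$ vanishes on the orbit over $P\in C$ exactly when $\operatorname{ord}_P\phi+ke_P>0$. The dimension of $H^1(\mathcal L,\mathcal O)$ is the geometric genus $p_g$ of $(V,0)$.

We set $\rho(z)=\max|z_i|^{1/w_i}$. This is a proper function on $\mathcal L$, and $\rho(\zeta\cdot z)=|\zeta|\rho(z)$.

**Lemma 1.1.** *If $\mathcal L'$ is obtained from $\mathcal L$ by successive blowups of fixed points, then $C$ is the only curve of $\mathcal L'$ which $\mathbf C^*$ fixes pointwise.*

*Proof.* The weights on $C$ are $(1,0)$. For the $i$th arm, put $a_0=0$, $a_1=1$ and $a_{j+1}=b_{i,j}a_j-a_{j-1}$. This sequence increases, and the weights at the far end of the $j$th curve are $(a_{j+1},-a_j)$. So no curve of an arm is fixed pointwise, and every fixed point has weights $p>0\ge q$. Blowing up such a point gives a curve with weight $p-q\ne0$. The two new fixed points have weights $(p,q-p)$ and $(p-q,q)$, which are again of this form. ∎

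**Periodic curves.** Let $f$ have positive entropy, and let $\kappa$ be a Kähler form. We use the following standard facts; see [C2], and also [Du] for (F3).

**(F1)** The limits $T^\pm=\lim d_f^{-j}(f^{\pm j})^*\kappa$ exist and are closed positive currents with continuous potentials. Their classes $\theta^\pm$ are nef and satisfy $f^*\theta^\pm=d_f^{\pm1}\theta^\pm$. The class $\theta=\theta^++\theta^-$ has $\theta^2>0$.

**(F2)** An irreducible curve is periodic exactly when it is orthogonal to $\theta$. There are finitely many such curves, and their intersection matrix is negative definite. We denote their union by $\mathcal P$.

**(F3)** If $\mathcal X$ is projective, the saddle periodic points are Zariski dense.

A class fixed by $f^*$ is orthogonal to $\theta$. By the Hodge index theorem, $f^*$ therefore fixes no nonzero nef class.

**Lemma 1.2.** *There is an upper semicontinuous function $\psi\le0$ on $\mathcal X$ with the following properties. Locally $\psi=c\log\sum|g_i|^2+O(1)$, where $c>0$ and the $g_i$ are holomorphic functions whose common zero set is $\mathcal P$. Further, $\psi$ is plurisubharmonic on every open set where $\{f^j:j\in\mathbf Z\}$ is normal.*

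*Proof.* By [CT, Theorem 1.1] and [Bo], a nef and big class contains a Kähler current with analytic singularities exactly along its null locus. The null locus of $\theta$ is $\mathcal P$. Let $S$ be such a current in $\theta$, and write $S-T^+-T^-=dd^c\psi$ with $\psi\le0$. The local form of $\psi$ follows from (F1). Where the iterates are normal we have $T^\pm=0$, so $dd^c\psi=S\ge0$. ∎

## §2. Rational automorphisms

We will compose $L$ with birational maps which are tangent to the identity along $D$. Their base points will lie on curves which the whole composition fixes pointwise. Blanc [Bl] used this principle for involutions which fix a plane cubic.

Let $Q=\mathbf P^1\times\mathbf P^1$, with coordinates $(u,v)$, and set $Q^\circ=(\mathbf C^*)^2$, $x=u/v$ and $y=uv$. Let $\hat Q$ be the blowup of $Q$ at its four corners. We call the exceptional curves *corner curves*, and we write
$$\Delta=\Delta_{00}+\Delta_{\infty\infty},\qquad \Delta'=\Delta_{0\infty}+\Delta_{\infty0}.$$
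The functions $x$ and $y$ are morphisms $\hat Q\to\mathbf P^1$, with fiber classes $F$ and $F'$. Let $H$ be the pullback of $\mathcal O(1,1)$, and let $\Lambda$ be the sum of the strict transforms of the four lines in $Q-Q^\circ$. Then
$$H=F+\Delta,\qquad 2F'=2\Delta+\Lambda,\qquad 2F=2\Delta'+\Lambda,\qquad F\cdot F'=2. \tag{2.1}$$
On further blowups, these symbols denote the pulled-back classes.

Call a rational function $\alpha$ of one variable *admissible* if $\deg\alpha\ge2$, if $\alpha(0)=\alpha(\infty)=1$, and if its zeros and poles are simple. Its *support* is the set of its zeros and poles.

**Lemma 2.1.** *Prescribe finite jets, with nonzero values, at finitely many points of $\mathbf C^*$. There is an admissible function with these jets whose support avoids any given finite set.*

*Proof.* Prescribe also the value $1$ at $0$, at $\infty$, and at the remaining points to be avoided. Change the coordinate so that all these points are finite. Let $p$ be a polynomial with the given jets. Let $q$ be a polynomial of larger degree which vanishes exactly at these points, each to high order. Then $(p+cq)/(1+c'q)$ works for general $c$ and $c'$. ∎

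For admissible $\alpha$ and $\beta$ we define
$$g_\alpha(u,v)=\big(\alpha(x)u,\ \alpha(x)v\big),\qquad h_\beta(u,v)=\big(\beta(y)u,\ v/\beta(y)\big).$$
Thus $g_\alpha$ preserves $x$, and $g_\alpha^{-1}=g_{1/\alpha}$. The involution $v\mapsto1/v$ exchanges the two kinds of maps. A *block* is a commutator $h_\beta^{-1}g_\alpha^{-1}h_\beta g_\alpha$ or its inverse. A *special map* is a nonempty product of blocks in which the functions $\alpha$ have pairwise disjoint supports, and so do the functions $\beta$.

Over $x\in\mathbf C^*$, the surface $\hat Q$ is $\mathbf C^*\times\mathbf P^1$ with coordinates $(x,v)$. There $\Delta=\{v=0,\infty\}$ and $g_\alpha(x,v)=(x,\alpha(x)v)$. Let $B(\alpha)\subset\Delta$ consist of the points $(z,\infty)$ for the zeros $z$ of $\alpha$, and the points $(z,0)$ for the poles. Define $B'(\beta)\subset\Delta'$ symmetrically.

For a special map $s$, let $Q_s$ be the blowup of $\hat Q$ at all the sets $B(\alpha)$ and $B'(\beta)$ which occur in $s$. Write $\epsilon_z$ and $\epsilon'_z$ for the exceptional classes, and put
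$$w_\alpha=(\deg\alpha)F-\sum_{z\in\operatorname{supp}\alpha}\epsilon_z,\qquad w'_\beta=(\deg\beta)F'-\sum_{z\in\operatorname{supp}\beta}\epsilon'_z .$$

**Lemma 2.2.** *Each block of $s$ is an automorphism of $Q_s$ and fixes the corner curves pointwise. The plane $\Pi=\langle w_\alpha,w'_\beta\rangle$ is nondegenerate. The block acts as the identity on $\Pi^\perp$ and has no nonzero fixed vector in $\Pi$.*

*Proof.* Over a point of the support, $g_\alpha$ is an elementary transformation. It blows up the point of $B(\alpha)$ and contracts the fiber to the point of $B(1/\alpha)$. Away from these fibers it is biregular, because the action $(u,v)\mapsto(cu,cv)$ is regular on $\hat Q$. There it fixes every point of $\Delta$. It also fixes every point of $\Delta'$, which lies in the fibers $x=0,\infty$, where $\alpha=1$.

So $g_\alpha$ gives an isomorphism between two blowups of $\hat Q$, in which $B(\alpha)$ is replaced by $B(1/\alpha)$ and all other centers are kept. The same holds for $h_\beta$. In the course of a block the centers change as follows:
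$$(\alpha,\beta)\to(1/\alpha,\beta)\to(1/\alpha,1/\beta)\to(\alpha,1/\beta)\to(\alpha,\beta).$$
This proves the first assertion.

Identify the cohomology groups of these surfaces by using the same name $\epsilon_z$ for the two possible centers over $z$. Then $g_\alpha$ sends $\epsilon_z$ to $F-\epsilon_z$, and it sends $\Delta_{00}-\sum_{\rm poles}\epsilon_z$ to $\Delta_{00}-\sum_{\rm zeros}\epsilon_z$. It fixes the other exceptional classes and the components of the fibers $x=0,\infty$. These classes span the cohomology. Checking on them, we find
$$g_{\alpha*}c=c+\tfrac12\sum_{z\in\operatorname{supp}\alpha}\big(c\cdot(F-2\epsilon_z)\big)(F-2\epsilon_z).$$

This map is $-1$ on the span of the classes $F-2\epsilon_z$, and $+1$ on its orthogonal complement. That span is the orthogonal sum of $\mathbf Rw_\alpha$ and $\{\sum c_z\epsilon_z:\sum c_z=0\}$. The second summand is orthogonal to the corresponding span for $\beta$, so its contribution cancels in a commutator. Hence the block acts as $(\tau'\tau)^{\pm2}$, where $\tau$ and $\tau'$ are the reflections in $w_\alpha$ and $w'_\beta$.

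With $a=\deg\alpha$ and $a'=\deg\beta$, we have $w_\alpha^2=-2a$, $(w'_\beta)^2=-2a'$ and $w_\alpha\cdot w'_\beta=2aa'$. So $\Pi$ is nondegenerate, and $\tau'\tau|_\Pi$ has determinant $1$ and trace $4aa'-2>2$. ∎

Call a finite subset of $Q^\circ$ *separated* if $x$ and $y$ are both injective on it. Say that two local biholomorphisms *match* at a point if they have the same value and proportional differentials there. The first half of the next proof is the usual argument for transitivity by shears (compare [KZ]).

**Lemma 2.3.** *Let $p_i$, $p'_i$, $o_j$ be finitely many points which form a separated set. Suppose that they are distinct, except that $p_i'=p_i$ is allowed. Let $\phi_i$ be local biholomorphisms with $\phi_i(p_i)=p'_i$, and let $N\ge1$. Then there is a special map which matches $\phi_i$ at each $p_i$ and has the $N$-jet of the identity at each $o_j$.*

*Proof.* We first find a word in the maps $g_\alpha,h_\beta$ with these properties. By Lemma 2.1, a map $g_\alpha$ can move one point of a separated set anywhere along its $x$-fiber in $Q^\circ$, while having the $N$-jet of the identity at the other points. The same is true of $h_\beta$ and the $y$-fibers.

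Move $p_i$ along its $x$-fiber to a new value of $y$, then along its $y$-fiber to the value $x(p'_i)$, and then along that $x$-fiber to $p'_i$. The marked set stays separated. If $\alpha(x(p'_i))=1$, then $Dg_\alpha(p'_i)$ can be any transvection along $\ker dx$. Likewise $Dh_\beta(p'_i)$ can be any transvection along $\ker dy$. These generate $SL_2(\mathbf C)$, so we can correct the differential up to a scalar. We treat the points $p_i$ one after another.

Next we replace each letter by a block with the same $N$-jets at the marked points. Let $S$ be the marked set just before a letter $g_\alpha$. Choose $c\in\mathbf C^*$ such that $c^2x(S)$ is disjoint from $x(S)$. Choose $\beta$ with value $c$ on $y(g_\alpha S)$, so that $x(h_\beta g_\alpha S)=c^2x(S)$. Choose $\tilde\alpha$ with the $N$-jets of $\alpha$ on $x(S)$ and the $N$-jets of the constant $1$ on $c^2x(S)$. Then $h_\beta^{-1}g_{\tilde\alpha}^{-1}h_\beta g_{\tilde\alpha}$ has the same $N$-jets as $g_\alpha$ on $S$. Letters $h_\beta$ are handled symmetrically. By Lemma 2.1, each new support can be chosen disjoint from the earlier ones. ∎

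Condition $(*)$ is used only in the following lemma.

**Lemma 2.4.** *Suppose that $(*)$ holds. For each orbit in $V-0$ there is a birational morphism $V\to\mathbf C^2$, given by two functions of positive weight, which does not contract that orbit.*

*Proof.* Call a pair of distinct points $P,P'\in C$ *good* if $b-n+\{e_P\}+\{e_{P'}\}>0$, where braces denote fractional parts. We have $\{e_{P_i}\}=1-r_i$. So $(*)$ implies that good pairs exist and that every $P_i$ belongs to one.

Given a good pair, choose a coordinate $z$ on $C$ with $P=0$ and $P'=\infty$. Change $E$ by a principal divisor so that all its other coefficients lie in $[0,1)$. Since $\deg\lfloor E\rfloor=b-n$, we now have $e_0+e_\infty>0$. By (1.1), $z^jt^k\in\mathbf C[V]$ whenever $-ke_0\le j\le ke_\infty$.

These inequalities define a two-dimensional rational cone, on which $k>0$ except at the origin. The cone contains a basis of $\mathbf Z^2$ whose first vector lies on the edge $j=-ke_0$. The two corresponding monomials give a birational morphism to $\mathbf C^2$.

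The first monomial does not vanish on the orbit over $P$, nor on the orbit over any point of $\mathbf C^*$ other than the $P_i$. Having positive weight, it is nonconstant on those orbits. By varying the good pair and its order, we cover every orbit. ∎

**Theorem 2.5.** *Let $D$ be a star with rational center $C$ which satisfies $(*)$, and let $\lambda\in\mathbf C-\{0,1\}$. There is a rational surface $\mathcal X\supset D$ with a positive entropy automorphism $f$ which preserves $D$ and fixes $C$ pointwise with multiplier $\lambda$. Further, there is a curve $\Theta$, disjoint from $D$ and fixed pointwise by $f$, which meets every connected invariant curve that strictly contains $D$.*

*Proof.* **Step 1: The charts.** Each morphism in Lemma 2.4 contracts only finitely many curves, and these are orbit closures. We can therefore choose $m\ge2$ of these morphisms, with repetitions allowed, so that no curve of $V$ is contracted by all of them.

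Let $Z$ be a smooth projective equivariant compactification of $\mathcal L$. After blowing up fixed points outside $\mathcal L$, we have birational morphisms $\pi_1,\dots,\pi_m:Z\to Q$. They all contract $D$, and any other irreducible curve contracted by all of them is disjoint from $\mathcal L$. The automorphism $L$ of $Z$ acts trivially on cohomology and preserves each curve contracted by a $\pi_i$.

Compose each $\pi_i$ with a general element $\gamma_i\in PGL_2\times PGL_2$, and keep the name $\pi_i$. Let $S_i\subset Z$ be the preimage of the four corners, and let $O_i\subset Q$ be the image of the curves contracted by $\pi_i$. Put $S'_1=L^{-1}S_1$, and $S'_j=LS_j$ for $j\ge2$. We may assume:

- The $8m$ points of the sets $S_j,S'_j$ are distinct and lie on no curve contracted by any $\pi_i$.
- For each $i$, the set $O_i\cup\bigcup_{j\ne i}\pi_i(S_j\cup S'_j)$ is a separated subset of $Q^\circ$.

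The first holds because $L\ne\mathrm{id}$, each point of $S_j$ is general, and it can be held fixed while any other point of $S_j$ moves. The second holds because the finite set to which $\gamma_i$ is applied does not depend on $\gamma_i$.

**Step 2: The automorphism.** Use Lemma 2.3 to choose special maps $s_i$, regarded through $\pi_i$ as birational maps of $Z$, such that:

- $s_i$ is tangent to the identity to high order at $O_i$;
- $s_1$ matches $L^{-1}$ on $S'_j$ for each $j\ge2$;
- $s_m$ matches $L^{-1}$ on $S_1$;
- $s_i$ matches the identity on $S_j$ whenever $i\ge2$, $j\ne i$ and $(i,j)\ne(m,1)$.

A germ of the form $\mathrm{id}+O(|z|^N)$, $N\ge2$, lifts to the blowup of the origin. The lift has the form $\mathrm{id}+O(|z|^{N-1})$ at every point of the exceptional curve. Hence $s_i$ is biregular near the curves contracted by $\pi_i$, and it is tangent to the identity at all their points.

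Let $K_j$ consist of the four points $S_j$ together with the tangent directions at them which are blown up in $Q_{s_j}$. Maps which match on $S_j$ carry $K_j$ to the same configuration. Writing $Z(\cdots)$ for the blowup of such configurations, we set
$$\begin{aligned}\mathcal X_1&=Z(K_1,LK_2,\dots,LK_m),\\ \mathcal X_2=\dots=\mathcal X_m&=Z(K_1,K_2,\dots,K_m),\\ \mathcal X=\mathcal X_{m+1}&=Z(L^{-1}K_1,K_2,\dots,K_m).\end{aligned}$$

Then $L:\mathcal X\to\mathcal X_1$ is an isomorphism. Both $\mathcal X_i$ and $\mathcal X_{i+1}$ are blowups of $Q_{s_i}$ with centers over $Q^\circ$. By our choices, the automorphism $s_i$ of $Q_{s_i}$ carries the first set of centers to the second. So $s_i:\mathcal X_i\to\mathcal X_{i+1}$ is an isomorphism, and
$$f=s_m\circ\cdots\circ s_1\circ L$$
is an automorphism of $\mathcal X$. It agrees with $L$ to first order at every point of $D$. By Lemma 2.2 and the matching conditions, it fixes pointwise the union $\Theta$ of the $4m$ corner curves.

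**Step 3: Fixed classes.** Identify each group $H^2(\mathcal X_i,\mathbf R)$ with the sum of $H^2(Z,\mathbf R)$ and the span of the exceptional classes of the $K_j$. Then $L$ acts as the identity. The map $s_i$ acts on the pullback of $H^2(Q_{s_i})$ as in Lemma 2.2, and it acts trivially on the orthogonal complement. Thus $f_*=M_r\cdots M_1$, with one factor $M_j$, and one plane $\Pi_j$, for each block.

The planes $\Pi_j$ are linearly independent, since each class $w_\alpha$ or $w'_\beta$ involves exceptional classes which occur in no other. Suppose that $f_*c=c$, and put $c_j=M_j\cdots M_1c$. The differences $c_j-c_{j-1}\in\Pi_j$ add up to zero, so they all vanish. By Lemma 2.2, $c$ is orthogonal to every $w_\alpha$ and every $w'_\beta$.

Now fix $i$, and use the notation (2.1) on $\mathcal X_i$ for the chart $\pi_i$, writing $H_i$ for $H$. We claim:

> (2.2) If a fixed class $c$ has nonnegative intersection with $F$, $F'$, $\Lambda$ and the four corner curves, then $c\cdot H_i=0$.

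Indeed, the strict transform of $\Delta$ has class $\Delta-AF+\sum_\alpha w_\alpha$. Here $\alpha$ runs over the functions in $s_i$, and $A=\sum\deg\alpha\ge2$. With (2.1), this gives
$$c\cdot F'\ \ge\ c\cdot\Delta\ \ge\ 2\,c\cdot F\ \ge\ 0 .$$
Symmetrically, $c\cdot F\ge2\,c\cdot F'$. So all these numbers vanish, and $c\cdot H_i=c\cdot(F+\Delta)=0$.

If the spectral radius of $f_*$ were $1$, the Perron–Frobenius theorem for the nef cone would give a nonzero nef fixed class $c$. Then $c\cdot H_1=0$ by (2.2). Since $H_1^2=2$, this contradicts the Hodge index theorem. So $f$ has positive entropy.

**Step 4: Invariant curves.** Let $\Gamma\supset D$ be a connected invariant curve disjoint from $\Theta$. Let $\Gamma_i\subset\mathcal X_i$ be its successive images, so that $\Gamma_{m+1}=\Gamma$. By Step 3 they all have the same class. Each $\Gamma_i$ is disjoint from the corner curves, and therefore contains no component of $\Lambda$. By (2.2), $\Gamma_i$ is contracted by the map $\mathcal X_i\to Q$ defined by $\pi_i$.

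Every curve contracted by $\mathcal X_i\to Z$ meets a corner curve. So the components of $\Gamma_i$ are curves of $Z$ contracted by $\pi_i$, and $s_i$ preserves them. Hence $\Gamma_1=\dots=\Gamma_{m+1}$ as curves of $Z$, and $\Gamma$ is contracted by every $\pi_i$. Since $\Gamma$ is connected, Step 1 gives $\Gamma=D$. ∎

## §3. Linearization near the periodic curves

From now on $f$ is an arbitrary positive entropy automorphism, $C$ is a curve of fixed points with $|\lambda|=1$, and $D$ is the connected component of $\mathcal P$ which contains $C$.

**Lemma 3.1.** *If $\lambda$ is a Brjuno multiplier, then $C$ meets the Fatou set. If $p\in C$ lies in the Fatou set, then $\lambda$ is not a root of unity, and there are coordinates at $p$ in which $f(x,t)=(x,\lambda t)$.*

*Proof.* Let $\lambda$ be a Brjuno multiplier, and write $C=\{t=0\}$ near a smooth point. The operator $f^*$ acts on $(t^k)/(t^{k+1})$ as the scalar $\lambda^k$. These scalars are distinct, so the coordinates can be corrected order by order to formal eigenfunctions. Thus $f$ is formally linearizable.

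By Rüssmann's theorem ([Rü]; see [Ra, Theorem 3.1]), a formally linearizable germ with diagonalizable differential is holomorphically linearizable if its nonzero small divisors satisfy the Brjuno condition. Here these divisors have moduli $|\lambda^k-1|$, $k\ge1$, so the theorem applies.

If $p$ is in the Fatou set, then $A=Df(p)$ has bounded powers and eigenvalues of modulus one, so it is diagonalizable. Any limit of the averages $N^{-1}\sum_{j<N}A^{-j}f^j$ linearizes $f$. Since $f$ has infinite order, $\lambda$ is not a root of unity. ∎

The next proposition passes from one point of $C$ to all of $D$, with no arithmetic condition. For contracting automorphisms of surface singularities, weighted homogeneity was proved by Favre and Ruggiero [FR]. In the neutral case we use the following theorem of Gabrielov and Izumi ([G, Iz]; see also [BCR]).

*Let $A\to B$ be a homomorphism of analytic local domains whose generic rank is $\dim A$. Then the map of completions $\hat A\to\hat B$ is injective, and $\hat A\cap B=A$.*

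**Proposition 3.2.** *Suppose that $C$ meets the Fatou set. There is a linear model $\mathcal L$, and a surface $\mathcal L'$ obtained from it by blowing up fixed points, such that $f$ near $D$ is conjugate to $L$ near the exceptional curve of $\mathcal L'\to V$. The conjugacy takes $C$ to the center. In particular, $C$ is the only curve of fixed points in $D$.*

*Proof.* By (F2) and Grauert's criterion, $D$ contracts to a normal point of a surface. Let $(A,\mathfrak m)$ be the local ring at that point. Take coordinates as in Lemma 3.1, and let $B=\mathbf C\{x,t\}$. The inclusion $A\subset B$ has generic rank 2, so $\hat A\subset\hat B$ and $\hat A\cap B=A$.

Chevalley's lemma says that in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually enters each power of the maximal ideal. Hence $\hat B$ induces on $\hat A$ its own topology, and $\hat A$ is closed in $\hat B$.

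Let $\phi=\sum\phi_k(x)t^k\in A$. For $j>k$, choose a polynomial $q$ with $q(\lambda^k)=1$ and $q(\lambda^i)=0$ for the other $0\le i<j$. Then
$$q(f^*)\phi=\phi_kt^k+O(t^j)$$
belongs to $A$. Letting $j\to\infty$, we get $\phi_kt^k\in\hat A\cap B=A$.

If $\phi\in\mathfrak m$, then $\phi_0=0$, and a sufficiently late tail of the series lies in $\mathfrak m^2$. So $\mathfrak m$ is generated by functions $z_i=\chi_i(x)t^{w_i}$ with $w_i\ge1$. These embed the singularity in $(\mathbf C^N,0)$, and $z_i\circ f=\lambda^{w_i}z_i$.

Comparing powers of $t$, we see that each weighted homogeneous part of a relation among the $z_i$ is again a relation. The image is therefore the germ of a weighted homogeneous affine surface $V$. This surface is normal, since the action moves each of its points close to $0$. The action is effective, since $(x,t)\mapsto z$ is injective for $t\ne0$. The order of vanishing along $C$ is the weight valuation, so $C$ corresponds to the center of the canonical resolution $\mathcal L$.

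A neighborhood of $D$ and the surface $\mathcal L$ both arise from the minimal resolution of $(V,0)$ by blowing up points. The only possible $(-1)$-curve of $\mathcal L$ is its center. So the blowups which lead to $\mathcal L$, if there are any, are exactly those needed to make the weight valuation appear as a curve. They must also occur on the way to $\mathcal X$.

Thus a neighborhood of $D$ is obtained from $\mathcal L$ by further blowups. At each stage the centers form a finite $L$-invariant set. Since $\lambda$ is not a root of unity, they are fixed by $\mathbf C^*$. The last assertion follows from Lemma 1.1. ∎

## §4. Global linearization

Assume that $C$ meets the Fatou set, and blow down the curves of $D$ which are contracted by $\mathcal L'\to\mathcal L$. We then have a conjugacy $\Phi_0:U_0\to\{\rho<2\varepsilon\}\subset\mathcal L$ on a connected neighborhood $U_0$ of $D$. We take $\varepsilon$ so small that $U_0\cap\mathcal P=D$, and we also write $D$ for the star in $\mathcal L$. Let $U$ be the Fatou component containing $U_0$, and let $\mathbf D$ be the unit disk. For $0<|\zeta|\le1$ and $p\in U_0$, set
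$$\sigma_\zeta(p)=\Phi_0^{-1}(\zeta\cdot\Phi_0(p)).$$
We will extend these maps to $U$. The argument is modeled on the classical completion of circled domains.

**Lemma 4.1.** *The maps $\sigma_\zeta$, $|\zeta|=1$, extend to a continuous action of the circle on $U$, and they are the limits of the iterates. Thus $U$ is a rotation domain of rank 1.*

*Proof.* If $\lambda^{j_\nu}\to\zeta$, then $f^{j_\nu}\to\sigma_\zeta$ on $U_0$. By normality and the identity theorem, the sequence converges on $U$, and the limit depends continuously on $\zeta$. By Hurwitz's theorem the limit is a local biholomorphism. So each point of its image lies in $f^{j_\nu}(U)=U$ for large $\nu$. The group law holds on $U_0$, and hence on $U$. ∎

By Ivashkovich's theorem [Iv], a meromorphic map from a domain in $\mathbf C^3$ to a compact Kähler manifold extends meromorphically to the envelope of holomorphy. We need two classical envelopes (see [JP]). Let $B'\subset B\subset\mathbf C^2$ be balls.

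**(E1)** The envelope of $(\{1-\eta<|\zeta|<1+\eta\}\times B)\cup(\{|\zeta|<1+\eta\}\times B')$ is $\{|\zeta|<1+\eta\}\times B$.

**(E2)** If $\phi$ is bounded and upper semicontinuous on $B$, the envelope of $\{|\zeta|<e^{-\phi(z)}\}$ is $\{|\zeta|<e^{-\tilde\phi(z)}\}$, where $\tilde\phi$ is the largest plurisubharmonic minorant of $\phi$.

The next lemma removes the singularities of the extended maps.

**Lemma 4.2.** *Let $W$ be a complex surface, and let $G\subset\mathbf C\times W$ be an open set whose fibers over $W$ are disks centered at $0$. Let $\Sigma:G\dashrightarrow\mathcal X$ be meromorphic, with $\Sigma(\lambda\zeta,p)=f(\Sigma(\zeta,p))$. Call a point regular if $\Sigma$ is holomorphic there and $\partial\Sigma/\partial p$ is invertible. If every fiber contains a regular point, then every point with $\zeta\ne0$ is regular and is mapped into the Fatou set.*

*Proof.* The indeterminacy set meets each fiber in a proper analytic subset which is invariant under an irrational rotation. Such a subset is contained in $\{0\}$. The same reasoning applies to the zeros of $\det(\partial\Sigma/\partial p)$ in a punctured fiber. Near $\Sigma(\zeta,p)$ we then have $f^j=\Sigma(\lambda^j\zeta,\cdot)\circ\Sigma(\zeta,\cdot)^{-1}$, and this family is normal. ∎

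**Lemma 4.3.** *For $0<|\zeta|\le1$, the maps $\sigma_\zeta$ extend to local biholomorphisms $U\to U$ which depend holomorphically on $\zeta$. If $K\subset U$ is compact, then $\sigma_\zeta(K)\subset U_0$ for all small $\zeta$.*

*Proof.* The circle action is generated by a holomorphic vector field. Its complex flow extends $\Sigma(\zeta,p)=\sigma_\zeta(p)$ holomorphically to a neighborhood of $\partial\mathbf D\times U$.

Consider the open set of points of $U$ over a neighborhood of which $\Sigma$ extends meromorphically to all $|\zeta|\le1$. It contains $U_0$, since the action on $V$ extends to $\zeta=0$ and $\mathcal L\to V$ is a proper modification. By (E1), it contains every coordinate ball $B\Subset U$ which it meets. So it is all of $U$.

Points with $|\zeta|$ near $1$ are regular. By Lemma 4.2 and connectedness, $\Sigma$ is regular on $(\mathbf D-0)\times U$ and maps this set into $U$.

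By Lemma 4.1, the function $\psi$ of Lemma 1.2 is plurisubharmonic on $U$. So $\psi\circ\Sigma\le0$ extends to a plurisubharmonic function on $\mathbf D\times U$. The extension is $-\infty$ on $\{0\}\times U_0$, and hence on the connected manifold $\{0\}\times U$. By upper semicontinuity, $\psi\circ\sigma_\zeta\to-\infty$ uniformly on $K$ as $\zeta\to0$. This means that $\sigma_\zeta(K)$ approaches $\mathcal P$.

We may enlarge $K$ so that it is connected and contains $D$. Then $\sigma_\zeta(K)$ is connected and contains $D$, so it approaches $D$. ∎

*Proof of Theorem B.* On a connected, relatively compact open subset of $U$ which contains $D$, define
$$\Phi=\zeta^{-1}\cdot(\Phi_0\circ\sigma_\zeta)$$
for small $\zeta$. This map agrees with $\Phi_0$ near $D$, so it does not depend on $\zeta$. We obtain a local biholomorphism $\Phi:U\to\mathcal L$. By the identity theorem, $\Phi\circ\sigma_\zeta=\zeta\cdot\Phi$ for $0<|\zeta|\le1$. In particular $\Phi\circ f=L\circ\Phi$.

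If $\Phi(p)=\Phi(q)$, then $\sigma_\zeta(p)=\sigma_\zeta(q)$ for all small $\zeta$. By analytic continuation this holds for $\zeta=1$, so $p=q$. Thus $\Phi$ is a biholomorphism onto a domain $\Omega$, and $\zeta\cdot\Omega\subset\Omega$ for $0<|\zeta|\le1$.

Next we show that $\Omega$ is relatively compact. Put $\tilde\psi=\psi\circ\Phi^{-1}\le0$. By Lemma 1.2 and the Nullstellensatz, there is $c>0$ such that $\tilde\psi\le c\log\rho+O(1)$ near $D$. Also $\tilde\psi\ge-M$ on the compact set $\{\rho=\varepsilon\}$, for some $M$.

For $z\in\Omega-D$, the function $\tilde\psi(\zeta\cdot z)-c\log|\zeta|$ is subharmonic and bounded above on the punctured disk, and it is nonpositive on the unit circle. So it is nonpositive throughout. If $\rho(z)>\varepsilon$, the choice $\zeta=\varepsilon/\rho(z)$ gives $\rho(z)\le\varepsilon e^{M/c}$.

Finally we prove pseudoconvexity. We have $\Omega=\{\mu<1\}$, where $\mu(z)=\inf\{a>0:a^{-1}\cdot z\in\Omega\}$. This function is upper semicontinuous and comparable to $\rho$. Let $B\Subset\mathcal L-D$ be a coordinate ball. The map $(\zeta,z)\mapsto\Phi^{-1}(\zeta\cdot z)$ is meromorphic on $G=\{|\zeta|\mu(z)<1,\ z\in B\}$, so it extends to the envelope $\tilde G$ given by (E2).

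By Lemma 4.2, the extension sends $\tilde G-\{\zeta=0\}$ into $U$. Its composition with $\Phi$ is $\zeta\cdot z$, by the identity theorem. Hence $\zeta\cdot z\in\Omega$ on this set, and $\tilde G=G$. So $\log\mu$ is plurisubharmonic off $D$, and therefore on all of $\mathcal L$. ∎

*Proof of Theorem A.* Let $f$ be given by Theorem 2.5, and let $D^+$ be the connected component of $\mathcal P$ which contains $D$. By Lemma 3.1 and Proposition 3.2, $C$ is the only curve of fixed points in $D^+$. If $D^+$ met $\Theta$, it would contain a component of $\Theta$, which would be a second such curve. So $D^+=D$ by Theorem 2.5, and Theorem B gives the rotation domain. ∎

*Remark.* By Baker's theorem, an algebraic number of modulus one which is not a root of unity is a Brjuno multiplier. So if $f$ is defined over $\overline{\mathbf Q}$, a curve of fixed points lies in a rotation domain exactly when its multiplier has modulus one and is not a root of unity.

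## §5. Restrictions on the star and the multiplier

We keep the hypotheses and notation of §4.

**Lemma 5.1.** *If $\mathcal X$ is not rational, then $C$ is rational and $p_g=0$.*

*Proof.* By [C1], $\mathcal X$ is a blowup of a torus, a K3 surface or an Enriques surface, and $f$ descends to that surface. The image of $D$ there is a point or a negative definite curve. In the second case, adjunction shows that it consists of smooth rational $(-2)$-curves. The exceptional curves of the blowup are periodic, so $D$ is the full preimage of its image. Hence $(V,0)$ is a smooth point or a rational double point. ∎

Diller, Jackson and Sommese [DJS] proved that an invariant curve has genus at most one, and that genus one gives an invariant 2-form. Elliptic curves of fixed points do exist [Bl]. We exclude them from rotation domains by changing the absolute value.

**Proposition 5.2.** *If an automorphism of a rational surface fixes pointwise a smooth curve $C$ of positive genus, then the multiplier of $C$ is a root of unity.*

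*Proof.* Since $H^0(K_{\mathcal X})=H^1(K_{\mathcal X})=0$, the residue map $H^0(K_{\mathcal X}+C)\to H^0(K_C)$ is an equivariant isomorphism. So there is a nonzero 2-form $\omega$, regular off $C$, with $f^*\omega=\omega$.

The objects $\mathcal X,f,C,\omega$, and some point of $C$, are defined over a finitely generated field. Suppose that $\lambda$ is not a root of unity. By [T, Lemma 4.1], this field embeds in a local field $\mathbf k$ in which $|\lambda|\ne1$. Replacing $f$ by $f^{-1}$ if necessary, we assume that $|\lambda|<1$.

The space $\mathcal X(\mathbf k)$ is a compact $\mathbf k$-analytic manifold. The form $\omega$ defines an invariant measure on $\mathcal X(\mathbf k)-C(\mathbf k)$, which is finite on compact sets and positive on nonempty open sets.

Let $\delta$ be the norm of the canonical section of $\mathcal O(C)$ in a continuous metric. The ratio $(\delta\circ f)/\delta$ extends continuously to $C(\mathbf k)$, with value $|\lambda|$. So for small $\eta$ there is $c<1$ such that $\delta\circ f\le c\,\delta$ on $\{\delta<\eta\}$.

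Put $K=\{\delta\ge\eta\}$. The compact sets $f^j(K)$ increase to $\mathcal X(\mathbf k)-C(\mathbf k)$, and they all have the same finite measure. Thus the nonempty open set $\{0<\delta<\eta\}$ has measure zero, which is a contradiction. ∎

So $C$ is rational in all cases, and (1.1) applies. The first step of the next proof is the adjoint system argument, as in [DJS].

**Proposition 5.3.** *If $\mathcal X$ is rational, then $p_g\le1$. If $H^1(C,\lfloor kE\rfloor)\ne0$ for some $k\ge1$, then $\lambda^k$ is a Galois conjugate of $d_f$.*

*Proof.* Let $\mathcal W$ be the space of germs along $D$ of meromorphic 2-forms with poles in $D$, modulo the holomorphic ones. By Laufer [L], $\mathcal W$ is canonically dual to $H^1(\mathcal L,\mathcal O)$. Since $H^0(K_{\mathcal X})=H^1(K_{\mathcal X})=0$, taking polar parts gives $H^0(K_{\mathcal X}+ND)\cong\mathcal W$ for large $N$. If $p_g\ge2$, the moving part of the invariant linear system $|K_{\mathcal X}+ND|$ is a nonzero nef class fixed by $f^*$. This is impossible, so $p_g\le1$.

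Now suppose that $H^1(C,\lfloor kE\rfloor)\ne0$. By (1.1) and duality, the circle acts on the line $\mathcal W$ with weight $-k$. Averaging a representative, we find a form $\omega$ near $D$, not holomorphic, with $\sigma_\zeta^*\omega=\zeta^{-k}\omega$.

Let $\eta$ be the contraction of $\omega$ with the vector field which generates the $\mathbf C^*$-action. Then $d\eta=-k\omega$, so $\eta$ is not holomorphic either, and $f^*\eta=\lambda^{-k}\eta$. For large $N$, the polar part of $\eta$ is a nonzero eigenvector in the middle term of the equivariant exact sequence
$$0\to H^0(\Omega^1_{\mathcal X}(ND))\to H^0(\Omega^1_{\mathcal X}(ND)/\Omega^1_{\mathcal X})\to H^1(\Omega^1_{\mathcal X})=H^2(\mathcal X,\mathbf C).$$

Suppose that its image in $H^2$ is zero. Then there is a global meromorphic 1-form $\tilde\eta\ne0$ with $f^*\tilde\eta=\lambda^{-k}\tilde\eta$. By (F3), $\tilde\eta$ is holomorphic and nonzero at some saddle periodic point. The differential of the return map at that point then has an eigenvalue of modulus one, which is a contradiction.

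So $\lambda^{-k}$ is an eigenvalue of $f^*$ on $H^2$, and so is its complex conjugate $\lambda^k$. The only eigenvalue outside the closed unit disk is $d_f$. By Kronecker's theorem, every eigenvalue is therefore a root of unity or a conjugate of $d_f$. Since $\lambda^k$ is not a root of unity, the result follows. ∎

*Proof of Theorem C.* The curve $C$ is rational by Lemma 5.1 and Proposition 5.2. So $H^1(C,\lfloor kE\rfloor)$ has dimension $\max(0,-1-\deg\lfloor kE\rfloor)$. Taking $k=1$, we get $n-b-1\le p_g\le1$. If $\deg\lfloor kE\rfloor\le-2$, then $p_g\ne0$. So $\mathcal X$ is rational by Lemma 5.1, and Proposition 5.3 applies. ∎

*Proof of Corollary D.* If $b\ge n$, then $(*)$ holds. The only other case with $n\le2$ is $(b,n)=(1,2)$. There $(*)$ is the negative definiteness condition $r_1+r_2<1$.

Conversely, let $n\ge3$ and $b<n$. If $b\le n-2$, take all $r_i=1/(n+1)$ and $k=1$. If $b=n-1$, take all $r_i=3/5$ and $k=2$. In both cases $b>\sum r_i$ and $kb-\sum\lceil kr_i\rceil\le-2$. By Theorem C, this star does not occur with a transcendental Brjuno multiplier. ∎

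We end with a bound of Cremer type. It shows that Theorem A needs some arithmetic hypothesis on $\lambda$.

**Proposition 5.4.** *If $|\lambda|=1$ and $C$ meets the Fatou set, then there is $M$ such that $|\lambda^j-1|\ge\exp(-M^j)$ for all $j\ge1$.*

*Proof.* Choose $M_0>1$ with $f^*\kappa\le M_0\kappa$. Choose a quasi-plurisubharmonic function $G\le0$ on $\mathcal X\times\mathcal X$ with $G=\log\operatorname{dist}+O(1)$. The functions $v_j(p)=M_0^{-j}G(p,f^j(p))$ satisfy $dd^cv_j\ge-c\kappa$, with $c$ independent of $j$.

No iterate is homotopic to the identity, so $\sup v_j$ is bounded below. By compactness of normalized $c\kappa$-plurisubharmonic functions, the $v_j$ are bounded in $L^1$. On a small linearizing neighborhood, $\operatorname{dist}(p,f^j(p))\le c'|\lambda^j-1|$. Integrating over that neighborhood, we see that $M_0^{-j}\log|\lambda^j-1|$ is bounded below. ∎

The multipliers which satisfy this bound form a meager subset of the circle. For all other $\lambda$ of modulus one, the curve $C$ of Theorem 2.5 lies entirely in the Julia set.
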